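\documentclass[oneside, 11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{prop}{Proposition}

\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Heap's theorem on the 1-line]{A short proof of Heap's theorem on the Riemann zeta function on the 1-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heap proved on the Riemann hypothesis that $\zeta(1+it)$ is asymptotic to an Euler product whose length is governed by the size of $S(u)$ for $u$ near $t$. We obtain his theorem, under weaker hypotheses, from one application of Cauchy's formula, with no explicit formula and no smoothing of the Euler product. His bound for $1/2<\sigma<1$ follows from the same integral.
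\end{abstract}
\maketitle

\section{Introduction}
Conditional upper bounds for $\zeta(1+it)$ go back to Littlewood \cite{L}, and rest on a comparison with the finite product
\[
P_X(s)=\prod_{p\leqs X}\bigg(1-\frac{1}{p^{s}}\bigg)^{-1}.
\]
Under the Riemann hypothesis one has $\zeta(1+it)\sim P_X(1+it)$ for $X=\log^2 t$, so that $|\zeta(1+it)|\leqs(2e^\gamma+o(1))\log\log t$. The values known to occur are half as large: Aistleitner, Mahatab and Munsch \cite[Theorem 1]{AMM} showed that for all large $T$,
\begin{equation}\label{lower}
\max_{\sqrt T\leqs t\leqs T}|\zeta(1+it)|\geqs e^\gamma(\log\log T+\log\log\log T)-O(1).
\end{equation}
Littlewood's conjecture, which is refined in \cite{GS}, says that the leading term here is correct.

\begin{conj}\label{conj zeta}
As $T\to\infty$, the maximum of $|\zeta(1+it)|$ over $1\leqs t\leqs T$ is asymptotic to $e^\gamma\log\log T$.
\end{conj}

There is a similar gap for $S(t)=\frac1\pi\arg\zeta(\frac12+it)$. On the Riemann hypothesis it is $O(\log t/\log\log t)$, while the large values produced in \cite{BS} have size $(\log t)^{1/2+o(1)}$. The following is a weak form of a conjecture of Farmer, Gonek and Hughes \cite{FGH}.

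\begin{conj}\label{conj S}
The upper limit of $\log|S(t)|/\log\log t$ as $t\to\infty$ equals $1/2$.
\end{conj}

Heap \cite{H} connected the two problems. The purpose of this note is to give a simpler proof of his result, in the following form.

\begin{thm}\label{main thm}
Suppose that the Riemann hypothesis holds. Fix $C>0$ and put
\begin{equation}\label{L}
L(t)=\sup_{|u-t|\leqs C\log\log t}|S(u)|.
\end{equation}
If $t\to\infty$ and $L(t)^2+1=o(X)$, then
\begin{equation}\label{asymp}
\zeta(1+it)=(1+o(1))P_X(1+it).
\end{equation}
Consequently
\begin{equation}\label{upper}
|\zeta(1+it)|\leqs(e^\gamma+o(1))\log(L(t)^2+\log t),
\end{equation}
and Conjecture \ref{conj zeta} follows from Conjecture \ref{conj S}.
\end{thm}

This contains \cite[Theorem 1]{H}, where it is assumed in addition that $C>1/\pi$ and $\log t=o(X)$. We also cover arbitrarily large $X$, whereas the proof in \cite{H} is written for $X\ll(\log t)^A$.

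Heap's proof, the only earlier one known to us, starts from an explicit formula for $\zeta'/\zeta$ with weights $e^{-n/X}$. The sum over zeros is split by the Riemann--von Mangoldt formula; its smooth part is evaluated by a second contour integral and the rest is integrated by parts. One then integrates in $\sigma$ and removes the weights. Before this, Gonek \cite[Section 3]{G} had used an explicit formula to approximate $\zeta(s)$ by a weighted Euler product in terms of a majorant for $S(t)$. His error includes the term $X^{1/2-\sigma}\log t/\log X$, which on the 1-line is small only when $X$ is at least $(\log t)^{2-o(1)}$.

We avoid all of these steps by estimating $F=\log\zeta-\log P_X$ directly. On the 2-line $F$ is the tail of an absolutely convergent series. On the 1/2-line its imaginary part is $\pi S$, up to a finite sum over primes which may be bounded trivially. Cauchy's formula recovers $F$ between the two lines, and if the kernel is odd about the point $1/2$ then the real part of $F$ on the 1/2-line drops out. This gives the following estimate.

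\begin{prop}\label{main prop}
Suppose that the Riemann hypothesis holds, and fix $1/2<\sigma\leqs1$. For $s=\sigma+it$ with $t\geqs1$, and all $X\geqs2$,
\[
\log\zeta(s)-\log P_X(s)\ll X^{1/2-\sigma}M(t)+X^{1-\sigma}\Big(\frac1{\log X}+e^{-t^2}\Big),
\]
where the implied constant depends only on $\sigma$ and
\[
M(t)=\int_0^\infty|S(u)|e^{-(u-t)^2}\,du.
\]
\end{prop}

The devices behind this are classical, and our contribution is to combine them. Applying Cauchy's formula to the remainder of a Dirichlet series multiplied by $X^{z-s}$ is the method of Newman's proof of the prime number theorem \cite{N}, and goes back to M.~Riesz. A representation of $\log\zeta(s)$ as a Cauchy integral of $S$ can be found in \cite[(14.12.4)]{T}. Integrating $\log\zeta$ against an analytic kernel so as to isolate $S$ is the idea of the convolution formula of Selberg \cite{S} and Tsang \cite[Lemma 5]{Ts}, which was used with Gaussian kernels in \cite{BS}. None of these results is assumed below.

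The proposition also yields Heap's bound inside the strip \cite[Theorem 2]{H}.

\begin{thm}\label{second thm}
Suppose that the Riemann hypothesis holds, and fix $1/2<\sigma<1$. With $L(t)$ as in \eqref{L} and $t$ large,
\[
\log\zeta(\sigma+it)\ll\max(L(t)^2,\log t)^{1-\sigma}(\log\log t)^{1-2\sigma}.
\]
\end{thm}

We quote \eqref{lower} for the lower bound in Conjecture \ref{conj zeta}, and otherwise only the following textbook facts. About primes we need Mertens' formula $P_X(1)\sim e^\gamma\log X$ and Chebyshev's bound $\pi(X)\ll X/\log X$ (see \cite[Section 2.2]{MV}). By partial summation the latter gives, for fixed $0<a<1$,
\begin{equation}\label{cheb}
\sum_{p\leqs X}\frac1{p^{a}}\ll\frac{X^{1-a}}{\log X},\qquad\sum_{p>X}\frac1{p^2}\ll\frac1{X\log X}.
\end{equation}
About the zeta function we need the bound $S(u)\ll\log(|u|+2)$ \cite[Theorem 9.4]{T}, and the existence of arbitrarily large $T$ such that
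\begin{equation}\label{good T}
\frac{\zeta'}{\zeta}(x+iT)\ll\log^2T\qquad(-1\leqs x\leqs2),
\end{equation}
see \cite[Lemma 12.2]{MV}. The last fact serves only to close the contour.

\section{Proof of Theorems \ref{main thm} and \ref{second thm}}

\begin{proof}[Proof of Theorem \ref{main thm}]
Let $t$ be large and put $H=C\log\log t$. For $|y|>H$ we have $S(t+y)\ll|y|\log t$, and so
\begin{equation}\label{M}
M(t)\ll L(t)+\log t\int_H^\infty ye^{-y^2}dy\ll L(t)+e^{-H^2}\log t\ll L(t)+1.
\end{equation}
Proposition \ref{main prop} with $\sigma=1$ now gives
\[
\log\zeta(1+it)-\log P_X(1+it)\ll\frac{L(t)+1}{\sqrt X}+\frac1{\log X}+e^{-t^2}.
\]
This is $o(1)$ when $L(t)^2+1=o(X)$, which proves \eqref{asymp}.

For \eqref{upper}, take $X=Y\log Y$ with $Y=L(t)^2+\log t$, and use $|P_X(1+it)|\leqs P_X(1)\sim e^\gamma\log Y$. If Conjecture \ref{conj S} holds then $\log Y\sim\log\log t$, so \eqref{upper} and \eqref{lower} together give Conjecture \ref{conj zeta}.
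\end{proof}

\begin{proof}[Proof of Theorem \ref{second thm}]
With the same $Y$, take $X=Y(\log\log t)^2$. Since $\log t\leqs Y\ll\log^2t$, we have $\log X\asymp\log\log t$. Bounding $\log P_X$ by \eqref{cheb} and the remainder by Proposition \ref{main prop} and \eqref{M}, we get
\[
\log\zeta(\sigma+it)\ll\frac{X^{1-\sigma}}{\log X}+X^{1/2-\sigma}\sqrt Y\ll Y^{1-\sigma}(\log\log t)^{1-2\sigma}.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{main prop}}

Write $z=x+iu$. By the Riemann hypothesis, $(z-1)\zeta(z)$ has a holomorphic logarithm in $x>1/2$. Hence
\[
F(z)=\log\zeta(z)-\log P_X(z)=\log\zeta(z)+\sum_{p\leqs X}\log(1-p^{-z}),
\]
with all logarithms real for $z>1$, is holomorphic in this half-plane slit along $(1/2,1]$, and its values on the two banks of the slit differ by $2\pi i$. This is the branch for which $\Im\log\zeta(\frac12+iu)=\pi S(u)$, and $S$ is odd. Put
\[
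K(z)=\frac{X^{z-s}e^{(z-s)^2}}{z-s},\qquad G(z)=K(z)-K(1-z).
\]

Let $T\geqs t+1$ satisfy \eqref{good T}, and let $R$ be the rectangle $1/2<x<2$, $|u|<T$ with the slit removed. The only pole of $G$ in $x\geqs1/2$ is at $s$, with residue 1. Therefore
\begin{equation}\label{cauchy}
F(s)=\frac1{2\pi i}\int_{\partial R}F(z)G(z)\,dz.
\end{equation}
Here $F$ has finitely many singularities on $\partial R$, at the pole and the zeros of $\zeta$. They are logarithmic, so indentations of radius $\varepsilon$ about them contribute $O(\varepsilon\log(1/\varepsilon))$ and disappear in the limit.

Both $s$ and $1-s$ are at distance at least $\sigma-1/2$ from $\partial R$. Since $1-x\leqs x$ there, and $(u\pm t)^2\geqs(|u|-t)^2$, we have
\begin{equation}\label{G}
G(z)\ll X^{x-\sigma}e^{-(|u|-t)^2}\qquad(z\in\partial R).
\end{equation}
We apply this on each part of the contour.

\smallskip
\emph{The left side.} As functions of $u$, the kernel $G(\frac12+iu)$ is odd and $\Re F(\frac12+iu)=\log|(\zeta/P_X)(\frac12+iu)|$ is even. Their product integrates to zero over $[-T,T]$, so only $\Im F$ contributes. By \eqref{cheb},
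\[
\Im F(\tfrac12+iu)=\pi S(u)+O\bigg(\sum_{p\leqs X}\frac1{\sqrt p}\bigg)\ll|S(u)|+\frac{\sqrt X}{\log X}.
\]
This side therefore gives $O(X^{1/2-\sigma}M(t)+X^{1-\sigma}/\log X)$.

\smallskip
\emph{The right side.} The Euler product and \eqref{cheb} show that $F(2+iu)\ll\sum_{p>X}p^{-2}\ll1/(X\log X)$. This side gives $O(X^{1-\sigma}/\log X)$.

\smallskip
\emph{The slit.} The two banks are traversed in opposite directions, so together they give at most $2\pi\int_{1/2}^1|G(x)|\,dx\ll X^{1-\sigma}e^{-t^2}$ in absolute value.

\smallskip
\emph{The top and bottom.} Integrating \eqref{good T} from $x=2$ shows that $F(x\pm iT)\ll_X\log^2T$. By \eqref{G}, these two integrals tend to zero as $T\to\infty$ with $s$ and $X$ fixed.

\smallskip
Inserting the four estimates in \eqref{cauchy} and letting $T\to\infty$ proves the proposition. \qed

\medskip
The proof shows why the sharp truncation costs nothing. The two trivial bounds for primes, on $x=1/2$ and on $x=2$, both have the shape $X^{1-x}/\log X$, and for $\sigma=1$ the factor $X^{z-s}$ turns each of them into $1/\log X$. Moreover, the zeros are never counted, so their density $\frac1{2\pi}\log t$ does not appear and need not be cancelled.

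\end{document}
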